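# A short proof of the equivariant Weyl theorem in hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schlenker proved that a metric of curvature $K\in(-1,0]$ on a closed surface of genus at least 2 has a unique locally convex equivariant isometric immersion in $\mathbb H^3$ with prescribed conformal structure at infinity. He also proved a dual theorem for third fundamental forms of negative curvature. We deduce both from one statement about Codazzi tensors, which we prove by a short argument on the surface itself. The dual theorem is extended to nonpositive curvature.

## 1. Introduction

Let $S$ be a closed, connected, oriented surface of genus at least 2. Let $\mathcal T$ be its Teichmüller space, and write $[g]\in\mathcal T$ for the conformal class of a metric $g$ up to isotopy.

An *equivariant immersion* is an immersion $u:\tilde S\to\mathbb H^3$ that is equivariant under some homomorphism $\pi_1S\to\operatorname{Isom}(\mathbb H^3)$. It is *locally convex* if its shape operator $B$, the derivative of the oriented unit normal, is positive definite. If $I$ is the induced metric, the *third fundamental form* is $I(B\cdot,B\cdot)$. The hyperbolic Gauss map sends each point to the endpoint of its normal ray. Pulling back the conformal structure of $\partial_\infty\mathbb H^3$ by this map gives a point of $\mathcal T$, the *conformal structure at infinity*.

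**Theorem A.** *Let $h$ be a smooth metric on $S$ with curvature $K\le 0$, and let $c\in\mathcal T$. Up to isometries of $\mathbb H^3$:*

*(a) if $K>-1$, exactly one locally convex equivariant immersion has induced metric $h$ and conformal structure at infinity $c$;*

*(b) exactly one locally convex equivariant immersion has third fundamental form $h$ and conformal structure at infinity $c$.*

### Previous work

Part (a), and part (b) for $K<0$, are due to Schlenker [S26, Theorems 1.2 and 1.3]. For constant curvature, existence was proved earlier by Bonsante, Mondello and Schlenker [BMS15].

To my knowledge, [S26] contains the only previous proof. It is a deformation argument that combines an infinitesimal rigidity identity with several substantial theorems.

- Properness uses Thurston's parametrization of hyperbolic ends and the grafting theorems of Dumas–Wolf [DW] and Scannell–Wolf [SW]. It also uses Labourie's constant curvature foliations, a priori estimates and compactness theorem [L91, L92a, L89], and a Lorentzian compactness theorem [S96].
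- The degree is computed from the results of Labourie and Schoen on constant curvature surfaces and minimal Lagrangian maps [L92b, Sc].

### What is new

The proof below uses none of these results. We separate the determinant of $B$ from the curvature of $h$, so that both parts of Theorem A become cases of one statement.

Let $D$ be the Levi-Civita connection of $h$. For an endomorphism field $P$, put $d^DP(X,Y)=(D_XP)Y-(D_YP)X$. A *Codazzi tensor* is an $h$-symmetric $P$ with $d^DP=0$. "Positive" means positive definite.

**Theorem B.** *Let $h$ be a smooth metric on $S$ with $K\le0$, let $\kappa$ be any smooth positive function, and let $c\in\mathcal T$. There is exactly one smooth positive Codazzi tensor $B$ such that*
$$\det B=\kappa,\qquad [g_B]=c,\qquad\text{where } g_B=h\big((\mathbf 1+B)\cdot,(\mathbf 1+B)\cdot\big).$$

Since $\kappa$ is free, we can keep $h$ fixed and deform $(\kappa,c)$ to $(1,[h])$. One inequality bounds the area of $g_B$ along the way and shows that $B=\mathbf 1$ is the only solution at the endpoint (§3). The isoperimetric inequality for $g_B$ turns the area bound into a pointwise bound on $B$ (§4). Infinitesimal rigidity follows by expanding one determinant (§5).

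The argument also gives Theorem A(b) when $K$ is allowed to vanish, a case left open at the end of [S26, §4]. It says nothing about metrics whose curvature is positive somewhere.

### Standard results used

Besides basic surface theory, the coarea formula and the implicit function theorem, we use the following classical facts.

**(C) Comparison.** On a complete simply connected surface with metric $h$ of curvature $K\le0$, each map $\exp_x^{-1}$ is 1-Lipschitz, and $\operatorname{Hess}\frac12 d(\cdot,y)^2\ge h$ for each $y$.

**(I) Isoperimetric inequality** [W, BR]. A smooth Riemannian disc of nonpositive curvature and boundary length $\ell$ has area at most $\ell^2/4\pi$.

**(E) Linear elliptic theory.** Consider a uniformly elliptic scalar equation $\partial_i(a^{ij}\partial_jp)=\partial_if^i$. If $a^{ij}$ and $f^i$ are bounded, bounded weak solutions satisfy interior $C^{0,\beta}$ estimates for some $\beta\in(0,1)$ (De Giorgi–Nash). If $a^{ij},f^i\in C^{k,\beta}$, these solutions are $C^{k+1,\beta}$, with interior estimates (Schauder). See [GT, Chapter 8]. On a closed manifold, an elliptic operator with smooth coefficients is Fredholm between Hölder spaces, its kernel consists of smooth sections, and its index is invariant under deformation.

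**(T) Teichmüller space** [EE; Hu, Chapter 6]. $\mathcal T$ is a manifold of dimension $3|\chi(S)|$, and $g\mapsto[g]$ extends to a smooth map on Hölder metrics. If $g$ and $\dot g$ are smooth and $\dot g$ is in the kernel of the differential at $g$, then $\dot g=\mathcal L_Vg+2fg$ for a smooth vector field $V$ and a smooth function $f$.

## 2. Preliminaries and reduction to Theorem B

Norms, inner products and the area form $da$ refer to $h$ unless they carry a subscript. We write $|\Omega|_g$ for the $g$-area of a set $\Omega$.

### Changing the metric

Let $P$ be a positive Codazzi tensor and let $g=h(P\cdot,P\cdot)$. The connection $Y\mapsto P^{-1}D(PY)$ preserves $g$, and it is torsion-free because $d^DP=0$. So it is the Levi-Civita connection of $g$, and its curvature tensor is conjugate by $P$ to that of $D$. Hence
$$D^gY=P^{-1}D(PY),\qquad da_g=\det P\,da,\qquad K_g=K/\det P. \tag{1}$$
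In particular, for a positive Codazzi tensor $B$, the metric $g_B$ has nonpositive curvature when $h$ does. Also $g_B\ge h$.

### Integration by parts

Write $X\times Y=da(X,Y)$, and let $e_1,e_2$ be an oriented orthonormal basis. The polarization of the determinant is
$$\sigma(P,Q)=\det(P+Q)-\det P-\det Q=Pe_1\times Qe_2+Qe_1\times Pe_2 .$$
For a vector field $V$ and an endomorphism field $P$, the 1-form $\alpha(X)=V\times PX$ satisfies
$$d\alpha(e_1,e_2)=\sigma(P,DV)+V\times d^DP(e_1,e_2).$$
The last term vanishes if $P$ is Codazzi. If $P=DV$, it equals $V\times R(e_1,e_2)V=-K|V|^2$. Stokes' theorem therefore gives
$$\int_S\sigma(P,DV)\,da=0\quad(P\text{ Codazzi}),\qquad 2\int_S\det(DV)\,da=\int_SK|V|^2\,da. \tag{2}$$

### Theorem B implies Theorem A

The holonomy of a locally convex equivariant immersion preserves orientation, since an orientation-reversing isometry changes the sign of $B$. So the induced metric $I$ and the shape operator $B$ descend to $S$. By the fundamental theorem of surface theory, such immersions correspond bijectively, up to isometry, to pairs $(I,B)$ where $B$ is a positive Codazzi tensor for $I$ satisfying the Gauss equation
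$$\det B=1+K_I.$$

In the hyperboloid model, with unit normal $N$, the Gauss map is the null line spanned by $u+N$. Since $d(u+N)=du\circ(\mathbf 1+B)$, the conformal structure at infinity is represented by
$$I\big((\mathbf 1+B)\cdot,(\mathbf 1+B)\cdot\big). \tag{3}$$
Thus (a) is Theorem B with $\kappa=1+K$.

For (b), consider the map
$$(I,B)\longmapsto(I^*,B^*)=\big(I(B\cdot,B\cdot),\,B^{-1}\big)$$
on pairs consisting of a metric and a positive Codazzi tensor for it. The tensor $B^*$ is symmetric and positive for $I^*$. By (1), its covariant exterior derivative for $I^*$ is $B^{-1}d^{D^I}\mathbf 1=0$. So the map is an involution on such pairs, and it leaves (3) unchanged. Since $K_{I^*}=K_I/\det B$, the Gauss equation is equivalent to $\det B^*=1-K_{I^*}$. Thus (b) is Theorem B for $B^*$, with $\kappa=1-K$. ∎

In §§3–5, $h$ has curvature $K\le0$ and $B$ is a smooth positive Codazzi tensor. We write
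$$\kappa=\det B,\qquad A=\mathbf 1+B,\qquad g=g_B=h(A\cdot,A\cdot).$$

## 3. The area bound

For a metric $\gamma$ on $S$, put $E(\gamma)=\int_S\operatorname{tr}_\gamma h\,da_\gamma$. The next lemma is a form of the principle that Codazzi tensors minimize an $L^1$ energy; compare [TV, BMS19]. Energy estimates were also used for properness in constant curvature in [BMS15, §6].

**Lemma 1.** *If $\gamma$ is a smooth metric with $[\gamma]=[g]$, then*
$$|S|_g\le\sqrt{2E(\gamma)\,|S|_g}+\int_S(\kappa-1)\,da .$$

*Proof.* Let $\phi:(S,g)\to(S,\gamma)$ be a conformal diffeomorphism isotopic to the identity. By conformal invariance,
$$\int_S\operatorname{tr}_g(\phi^*h)\,da_g=E(\gamma).$$
Lift $\phi$ to a map $\tilde\phi$ of $(\tilde S,h)$ commuting with the deck group. Then $V(x)=\exp_x^{-1}\tilde\phi(x)$ descends to a smooth vector field on $S$. Recall that $\exp_x^{-1}y=-\operatorname{grad}_x\frac12d(x,y)^2$. Differentiating in $x$ and in $y$ and using (C), we get
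$$\langle D_eV,e\rangle\le-1+|d\phi(e)|\qquad\text{for every unit vector }e.$$

At a given point, let $e_1,e_2$ be an orthonormal eigenbasis of $A$, with eigenvalues $a_1,a_2$. The vectors $e_i/a_i$ are $g$-orthonormal, so
$$
\begin{aligned}
\operatorname{tr}A+\sigma(A,DV)&=a_2\big(1+\langle D_{e_1}V,e_1\rangle\big)+a_1\big(1+\langle D_{e_2}V,e_2\rangle\big)\\
&\le a_1a_2\big(|d\phi(e_1/a_1)|+|d\phi(e_2/a_2)|\big)\\
&\le\det A\,\sqrt{2\operatorname{tr}_g(\phi^*h)} .
\end{aligned}
$$
Integrating, and using (2) and Cauchy–Schwarz, gives $\int_S\operatorname{tr}A\,da\le\sqrt{2E(\gamma)|S|_g}$. Finally, $|S|_g=\int_S\det A\,da$ and $\det A=\operatorname{tr}A+\kappa-1$. ∎

## 4. Pointwise bounds

The principle that total mean curvature controls the principal curvatures of a convex surface goes back to Heinz [He]; see also [L89]. In our setting it has a direct proof by the level-set method of De Giorgi and Stampacchia, carried out in the metric $g$.

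**Lemma 2.** *If $|S|_g\le M$, then $|B|\le C$, where $C$ depends only on $h$, $M$, and upper bounds for $1/\kappa$ and $\|\kappa\|_{C^1}$.*

*Proof.* Below, $C$ denotes positive constants with this dependence. Let $\lambda\ge\mu$ be the eigenvalues of $B$, and put
$$v=\log\lambda,\qquad\Omega_s=\{v>s\},\qquad m(s)=|\Omega_s|_g .$$
Note that $da_g=(1+\lambda)(1+\mu)\,da$ dominates both $da$ and $\lambda\,da$. Define $s_0$ by
$$e^{s_0}=\max\{2,\ \max\kappa,\ 2M/|S|_h\}.$$
Then $|\Omega_{s_0}|_h\le\frac12|S|_h$. On $\Omega_{s_0}$ we have $\lambda>2$ and $\mu<1$, so the eigenvalues are distinct and smooth there. We may assume $\max v>s_0$.

**Step 1.** *For every $s>s_0$,*
$$\int_{\Omega_s}|dv|_g^2\,da_g\le C\,m(s). \tag{4}$$

On $\Omega_{s_0}$, an oriented orthonormal frame with $Be_1=\lambda e_1$ and $Be_2=\mu e_2$ is determined up to a common sign. Its connection form $\omega=\langle De_1,e_2\rangle$ is therefore well defined on all of $\Omega_{s_0}$, and $d\omega=-K\,da$. Denote derivatives along $e_i$ by a subscript $i$. The Codazzi equation reads
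$$\lambda_2=(\lambda-\mu)\,\omega(e_1),\qquad\mu_1=(\lambda-\mu)\,\omega(e_2).$$
Using $\lambda=e^v$ and $\mu=\kappa e^{-v}$, we obtain
$$-(d\lambda\wedge\omega)(e_1,e_2)=\frac{\lambda_2^2-\lambda_1\mu_1}{\lambda-\mu}=\frac{\lambda^2v_2^2+\kappa v_1^2-\kappa_1v_1}{\lambda-\mu}\ge\frac1C\Big(\frac{v_1^2}{\lambda}+\lambda v_2^2\Big)-C .$$
The inequality uses $|\kappa_1v_1|\le\frac12\kappa v_1^2+C$ and $1\le\lambda-\mu\le\lambda$. On the other hand,
$$|dv|_g^2\,da_g=\Big(\frac{1+\mu}{1+\lambda}\,v_1^2+\frac{1+\lambda}{1+\mu}\,v_2^2\Big)da\le2\Big(\frac{v_1^2}{\lambda}+\lambda v_2^2\Big)da .$$
The Lipschitz form $(\lambda-e^s)_+\,\omega$ has compact support in $\Omega_{s_0}$, so Stokes' theorem gives
$$-\int_{\Omega_s}d\lambda\wedge\omega=-\int_{\Omega_s}K(\lambda-e^s)\,da\le C\,m(s).$$
The last three displays prove (4).

**Step 2.** *Let $s>s_0$ be a regular value of $v$, and let $\ell(s)$ be the $g$-length of $\{v=s\}$. Then*
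$$m(s)\le C\,\ell(s)^2. \tag{5}$$

Choose $\varepsilon>0$, depending only on $h$, so that loops of $h$-length less than $\varepsilon$ are contractible and $\varepsilon^2/4\pi<\frac12|S|_h$. If $\ell(s)\ge\varepsilon$, then (5) follows from $m(s)\le M$.

Suppose $\ell(s)<\varepsilon$. Since $h\le g$, each component of $\{v=s\}$ is a contractible simple closed curve, and so bounds a closed disc. Let $\Delta$ be the union of these discs. Since $g$ has nonpositive curvature, (I) gives
$$|\Delta|_h\le|\Delta|_g\le\ell(s)^2/4\pi<\tfrac12|S|_h .$$
Any two of the discs are nested or disjoint, because $S$ is not a sphere. Hence $S\setminus\Delta$ is connected. It misses $\{v=s\}$, and its $h$-area is too large for it to lie in $\Omega_s$. It is therefore disjoint from $\Omega_s$. So $\Omega_s\subset\Delta$, which gives (5).

**Step 3.** For $s>s_0$, put
$$F(s)=\int_{\Omega_s}|dv|_g\,da_g=\int_s^\infty\ell(\tau)\,d\tau ,$$
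where the second equality is the coarea formula. Cauchy–Schwarz and (4) give $F\le Cm\le CM$. By (5) and Sard's theorem,
$$F\le C\ell^2=C(F')^2\qquad\text{almost everywhere.}$$
On the interval $(s_0,\max v)$ we have $m>0$, so $\ell>0$ almost everywhere and $F>0$. Thus $\sqrt F$ is locally absolutely continuous there, with $(\sqrt F)'\le-1/C$ almost everywhere. Since $0<F\le CM$, the interval has length at most $C$. This bounds $\max v$. ∎

Higher derivatives are controlled by linear theory.

**Lemma 3.** *A positive Codazzi tensor $B$ of class $C^1$ with smooth determinant $\kappa$ is smooth. Its $C^k$ norms are bounded in terms of $h$, $k$, and bounds for $|B|$, $1/\kappa$ and the derivatives of $\kappa$.*

*Proof.* In local coordinates write $h(B\cdot,\cdot)=p\,dx^2+2q\,dx\,dy+r\,dy^2$. Let $*$ stand for smooth functions of $(x,y,p,q,r)$, defined for $p>0$ and determined by $h$ and $\kappa$. The Codazzi equation and the $x$-derivative of $pr-q^2=\kappa\det(h_{ij})$ give
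$$q_x=p_y+*,\qquad q_y=r_x+*=\frac{2q\,p_y-r\,p_x}{p}+* .$$
The distributional identity $(q_x)_y=(q_y)_x$ becomes
$$\partial_x\Big(\frac rp\,p_x-\frac{2q}p\,p_y\Big)+\partial_y(p_y)=\partial_x(*)+\partial_y(*).$$
The eigenvalues of $B$ are bounded above and away from zero. So this equation for $p$ has bounded coefficients, and its symbol $(r\xi^2-2q\xi\eta+p\eta^2)/p$ is uniformly positive.

By linear changes of coordinates, $r$ and $p+2q+r$ satisfy equations of the same kind. These three functions determine $B$. By (E), $B$ is bounded in $C^{0,\beta}$, and a $C^{k,\beta}$ bound on $B$ implies a $C^{k+1,\beta}$ bound. Induction finishes the proof. ∎

## 5. The linearized problem

The variations of $B$ that preserve its determinant to first order are the sections of the rank two bundle
$$\mathcal F_B=\{\dot B\text{ symmetric}:\ \sigma(B,\dot B)=0\}.$$
In an orthonormal eigenbasis of $B$, the condition is $\lambda\dot B_{22}+\mu\dot B_{11}=0$. Hence on $\mathcal F_B$,
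$$\det\dot B=-\tfrac\mu\lambda\dot B_{11}^2-\dot B_{12}^2\le0,\quad\text{with equality only if }\dot B=0. \tag{6}$$

**Lemma 4.** *The operator $d^D:\Gamma(\mathcal F_B)\to\Gamma(\Lambda^2T^*S\otimes TS)$ is elliptic, of index $\dim\mathcal T$.*

*Proof* (compare [L92a, §3]). If $\xi\ne0$ is a covector and $\xi\wedge\dot B=0$, then $\dot B$ vanishes on $\ker\xi$. So $\det\dot B=0$, and $\dot B=0$ by (6). Both bundles have rank two, so the operator is elliptic.

This argument applies to every positive symmetric $B$, so we can compute the index after deforming $B$ linearly to $\mathbf 1$. Sections of $\mathcal F_{\mathbf 1}$ are the trace-free symmetric tensors, that is, the real parts of quadratic differentials. On them $d^D$ is $\bar\partial$, up to a bundle isomorphism. By Riemann–Roch its real index is $3|\chi(S)|$. ∎

The next lemma is Schlenker's infinitesimal rigidity. Its proof is a shorter derivation of his integral identity [S26, Proposition 3.4].

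**Lemma 5.** *Let $\dot B$ be a smooth section of $\mathcal F_B$ with $d^D\dot B=0$. If the first variation of $[g_B]$ in the direction $\dot B$ vanishes, then $\dot B=0$.*

*Proof.* By (T), there are $V$ and $f$ with
$$h(\dot B\cdot,A\cdot)+h(A\cdot,\dot B\cdot)=\mathcal L_Vg+2fg .$$
Put $W=AV$. By (1), $\mathcal L_Vg=h(DW\cdot,A\cdot)+h(A\cdot,DW\cdot)$. So the symmetric part of $(\dot B-DW)A^{-1}$ is $f\mathbf 1$. A $2\times2$ matrix with scalar symmetric part has nonnegative determinant, so $\det(\dot B-DW)\ge0$. Expanding and using (2),
$$0\le\int_S\det(\dot B-DW)\,da=\int_S\det\dot B\,da+\frac12\int_SK|W|^2\,da\le\int_S\det\dot B\,da .$$
By (6), $\dot B=0$. ∎

## 6. Proof of Theorem B

Choose a smooth metric $\gamma$ with $[\gamma]=c$. For $t\in[0,1]$ put
$$\kappa_t=1-t+t\kappa,\qquad\gamma_t=(1-t)h+t\gamma .$$
Let $\mathcal X$ be the Banach space of trace-free symmetric endomorphism fields of class $C^{1,1/2}$. The formula $B=\sqrt{\kappa_t}\,e^Q$, with $Q\in\mathcal X$, parametrizes the positive symmetric fields of this class with determinant $\kappa_t$. Define the smooth map
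$$\Psi:[0,1]\times\mathcal X\to C^{0,1/2}(\Lambda^2T^*S\otimes TS)\times\mathcal T,\qquad\Psi(t,Q)=\big(d^DB,\,[g_B]\big),$$
and the closed set
$$\mathcal Z=\{(t,Q):\Psi(t,Q)=(0,[\gamma_t])\}.$$
By Lemma 3, $B$ is smooth at every point of $\mathcal Z$. We must show that $\mathcal Z$ has exactly one point over $t=1$.

**The set $\mathcal Z$ is compact.** The numbers $E(\gamma_t)$ are bounded, so Lemma 1 bounds $|S|_{g_B}$ uniformly on $\mathcal Z$. Lemmas 2 and 3 then bound $B$ in $C^2$. Since $\det B=\kappa_t$ is bounded away from zero, $Q$ is also bounded in $C^2$. Compactness follows from the Arzelà–Ascoli theorem.

**The projection $\mathcal Z\to[0,1]$ is a local homeomorphism.** At a point of $\mathcal Z$, variations of $Q$ correspond isomorphically to sections $\dot B$ of $\mathcal F_B$. The first component of $\partial_Q\Psi$ is $\dot B\mapsto d^D\dot B$, which has index $\dim\mathcal T$ by Lemma 4. Adding the second component enlarges the target by $\dim\mathcal T$ dimensions, so $\partial_Q\Psi$ has index zero. Its kernel consists of smooth sections by ellipticity, and is trivial by Lemma 5. Hence $\partial_Q\Psi$ is an isomorphism, and the implicit function theorem applies.

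It follows that the number of points of $\mathcal Z$ over $t$ is finite and independent of $t$.

**There is exactly one point over $t=0$.** Here $\kappa_0=1$ and $\gamma_0=h$, so $B=\mathbf 1$ is a solution. Let $B$ be any solution. Since $E(h)=2|S|_h$, Lemma 1 gives
$$\int_S(2+\operatorname{tr}B)\,da=|S|_{g_B}\le4|S|_h .$$
But $B$ is positive with $\det B=1$, so $\operatorname{tr}B\ge2$, with equality only where $B=\mathbf 1$. Hence $B=\mathbf 1$ everywhere.

So there is exactly one point over $t=1$. This proves Theorem B, and with it Theorem A. ∎
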